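# Sharp rates and the subcritical regime for large deviations with an unbounded fast variable

Claude

*Autonomous unpublished manuscript*

## 1. Introduction and results

Fix $\alpha>1$ and put
$$\delta=\varepsilon^{\alpha-1},\qquad \kappa=\sqrt{\delta/\varepsilon}=\varepsilon^{\alpha/2-1},\qquad \ell=\log(1/\varepsilon).$$
Let $W$ be a $d$-dimensional Brownian motion and consider
$$dX=\varepsilon\phi(X,Y)dt+\sqrt{2\varepsilon}\,\sigma(X,Y)dW,\qquad dY=\delta^{-1}b(Y)dt+\sqrt{2/\delta}\,\tau(Y)dW,$$
started at $(x,y)\in\mathbb R^n\times\mathbb R^m$. For bounded continuous $h$ we study
$$v^\varepsilon(t,x,y)=\varepsilon\log E\,e^{h(X_t)/\varepsilon}.$$
Our standing assumption is:

**(A)** $\phi,\sigma,\tau$ are bounded and Lipschitz, $b$ is Lipschitz, and $a=\tau\tau^T$ is uniformly positive definite.

We use two drift conditions, of which the first is weaker:

**(D)** $b(y)\cdot y/|y|\to-\infty$ as $|y|\to\infty$.

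**(E)** $b(y)\cdot y\le -B|y|^2$ for some $B>0$ and all large $|y|$.

### Previous results

Ghilli [G, Theorem 7.1] proved, for $d=m$ and $\alpha\ge2$, that $v^\varepsilon$ converges to the solution of a Hamilton–Jacobi equation. She assumes that $Y$ is exactly an Ornstein–Uhlenbeck process outside a ball. She also assumes that $\sigma$ is nondegenerate (if $\alpha>2$), or that its Lipschitz constant in $y$ vanishes at infinity (if $\alpha=2$). There is no rate, and the range $1<\alpha<2$ is left untreated.

For periodic fast variables, all three regimes are treated in [BCG, S]. One-dimensional models with $\alpha=2,4$ are treated in [FFK]. For $\alpha=2$, Puhalskii [P] proves a path-level large deviation principle for fully coupled systems. He assumes (D) and a further condition, which he verifies under (E) or for gradient drifts. Unless $\sigma=0$, he also needs $\sigma\sigma^T-\sigma\tau^Ta^{-1}\tau\sigma^T$ to be positive definite, whereas this matrix vanishes when $d=m$. These results are all qualitative.

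Ghilli and Marchi [GM] obtain rates for a simpler equation, linear in the fast derivatives, and leave the present one for future work. In periodic viscous homogenization the general rate is $\sqrt\varepsilon$ [QSTY]. The rate $\varepsilon\ell$ is known for uniformly convex vanishing viscosity [CD, CG] and for the periodic Hamiltonian $\frac12|p|^2+V(x/\varepsilon)$ [LTY]. A claimed extension to strictly convex periodic Hamiltonians is reported in [LWZ]. In our problem the fast variable is noncompact, and the effective Hamiltonian depends on $x$ and may be neither coercive nor strictly convex.

### New results

Let $\mathcal F$ be the space of bounded Lipschitz maps $f:\mathbb R^m\to\mathbb R^d$, with the **supremum** norm. Set
$$L=\operatorname{tr}(aD^2)+b\cdot D,\qquad L_f=L+2\tau f\cdot D+|f|^2,$$
$$G_f[w]=e^{-w}L_fe^w=Lw+|f+\tau^TDw|^2,$$
$$\Lambda(f)=\inf_{w\in C^2}\sup_yG_f[w],\qquad \Lambda_\kappa(f)=\kappa^{-2}\Lambda(\kappa f),\qquad \Lambda_0(f)=\int|f|^2d\mu,$$
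where $\mu$ is the invariant law of $Y$. Write $\sigma(x)=\sigma(x,\cdot)$ and $H_\kappa(x,p)=\Lambda_\kappa(\sigma(x)^Tp)$. Let $u_\kappa$ be the bounded viscosity solution of
$$\partial_tu=H_\kappa(x,Du),\qquad u(0,\cdot)=h.$$

**Theorem 1.** Assume (A), (D) and $\alpha\ge2$.

1. For every bounded continuous $h$, $v^\varepsilon$ converges locally uniformly to $u_1$ if $\alpha=2$, and to $u_0$ if $\alpha>2$.
2. Suppose also that $h$ is Lipschitz and that, for some $\beta\in[0,1]$,
$$|\sigma(x+z,y)+\sigma(x-z,y)-2\sigma(x,y)|\le C|z|^{1+\beta}.\tag{1}$$
(For $\beta=0$ this follows from (A).) Then, for every $T$ and every compact $K$, on $[0,T]\times\mathbb R^n\times K$ and for small $\varepsilon$,
$$|v^\varepsilon-u_\kappa|\le C(\varepsilon\ell)^{\frac{2+2\beta}{3+\beta}},\qquad |u_\kappa-u_0|\le C\kappa.$$

Thus at $\alpha=2$ the rate is $(\varepsilon\ell)^{2/3}$ for Lipschitz $\sigma$, and $\varepsilon\ell$ if $\sigma$ is $C^{1,1}$ in $x$. Arbitrary degeneracy of $\sigma$ and arbitrary correlation are allowed.

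Section 6 shows that the exponent is optimal for every $\beta$, that the logarithm is necessary for $\beta=1$, and that the bound $C\kappa$ is optimal. It also shows that (D) cannot be weakened to $\limsup b\cdot y/|y|\le-B$, however large $B$ is.

For the subcritical range define
$$c(f,\tau,b)=\inf_{U\text{ locally Lipschitz}}\ \operatorname*{ess\,sup}_{\mathbb R^m}\big(|f+\tau^TDU|^2+b\cdot DU\big),$$
and put $c_\kappa(x,p)=c(\sigma(x)^Tp,\tau,b/\kappa)$.

**Theorem 2.** Assume (A), (E) and $1<\alpha<2$, so that $\kappa\to\infty$.

1. For bounded Lipschitz $h$ and $t\le T$, $|v^\varepsilon-u_\kappa|\le C(\delta^{1/3}+\varepsilon|y|^2)$. For bounded $p$, $|H_\kappa-c_\kappa|\le C\kappa^{-1/2}$.
2. The functions $v^\varepsilon$ converge locally uniformly for every bounded continuous $h$ if and only if $H_\infty=\lim_{\kappa\to\infty}c_\kappa$ exists pointwise. The limit then solves $\partial_tu=H_\infty(x,Du)$, $u(0,\cdot)=h$.
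3. Suppose that, for each $x$, $\big(\sigma(x,Rz),\tau(Rz),b(Rz)/R\big)\to\big(\sigma_\infty(x,z),\tau_\infty(z),b_\infty(z)\big)$ as $R\to\infty$, locally uniformly in $z\ne0$. Then the limit exists, and
$$H_\infty(x,p)=\max\big\{c(\sigma(x)^Tp,\tau,0),\ c(\sigma_\infty(x)^Tp,\tau_\infty,b_\infty)\big\}.$$
4. Convergence fails for $n=m=d=1$, $\phi=0$, $b=-y$, $\tau=1$ and
$$\sigma=\sigma_*(y):=2+\sin\log\log(3+y^2),$$
although these coefficients satisfy all the hypotheses of [G].

In part 3, the first term comes from the usual subcritical cell problem. The second comes from excursions of $Y$ to distance of order $\kappa$, and has no periodic counterpart. We do not claim that the rates in Theorem 2, or the logarithmic factor in Theorem 1 for $\beta<1$, are optimal.

The main new tool is Lemma 6, a local lower bound that needs no nondegeneracy. It adapts Alexander's use of good increments [Al] and the Burago curve cutting used by Tran and Yu [TY]. Section 5 uses perturbed test functions [Ev] in the quantitative form of [CDI].

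Throughout, $\varepsilon$ is small and the constants $c,C$ are independent of it. The elliptic estimates used are in [GT].

## 2. Preliminaries

Let $V_A(y)=\exp(A\sqrt{1+|y|^2})$ and $\|u\|_A=\sup|u|/V_A$. By (D), for all $A,P>0$ there are $R,C$ such that
$$L_fV_A\le-2V_A+C1_{B_R}\qquad(\|f\|\le P).\tag{2}$$
In particular $\mu$ exists, is unique, and integrates every $V_A$.

**Lemma 3.** Assume (A) and (D).

(a) $\Lambda$ is convex and $0\le\Lambda(f)\le\|f\|^2$. There is a positive $\varphi_f\in C^2$ with
$$L_f\varphi_f=\Lambda(f)\varphi_f,\qquad\varphi_f(0)=1,\qquad |D\log\varphi_f|\le C(1+\|f\|+|y|).$$

(b) For each $A>0$, the map $f\mapsto(\Lambda(f),\varphi_f,D\varphi_f)$ is $C^2$, with functions normed by $\|\cdot\|_A$. The map and its first two derivatives are bounded on bounded sets. Also $\varphi_0=1$.

(c) For $\kappa\le1$, $|\Lambda_\kappa-\Lambda_0|\le C\kappa$ on bounded sets.

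*Proof.* (a) The expression $G_f[w]$ is jointly convex in $(f,w)$, and $G_f[0]=|f|^2$. This gives convexity and the upper bound.

We construct $\varphi_f$ by the classical exhaustion. Let $L_f\varphi_j=\lambda_j\varphi_j$ be the principal Dirichlet eigenpair on $B_j$, with $\varphi_j(0)=1$. At a maximum of $\varphi_je^{-w}$ we have $\lambda_j\le G_f[w]$. Hence $\lambda_j\uparrow\lambda\le\Lambda(f)$. By the Harnack and Schauder estimates, a subsequence of $\varphi_j$ converges to a positive solution of $L_f\varphi_f=\lambda\varphi_f$. The choice $w=\log\varphi_f$ shows $\lambda=\Lambda(f)$.

Apply the Harnack and gradient estimates on the ball about $y$ of radius $(1+\|f\|+|\lambda|^{1/2}+|y|)^{-1}$. They bound $|Dw(y)|$ by $C$ times the inverse radius. So $w+\eta V_1$ attains a minimum for each $\eta>0$, and there $0\le Lw+\eta LV_1\le\lambda+C\eta$. Thus $\lambda\ge0$, and (a) follows.

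(b) Let $\|f\|\le P$. By (2) and the maximum principle for $\varphi_j/V_A$ outside $B_R$, we have $\|\varphi_f\|_A\le C_A$ for every $A$. Put $\mathcal T=L_f-\Lambda(f)$. We claim that, for a constant $\gamma$,
$$\mathcal Tu=g+\gamma\varphi_f,\quad u(0)=0,\quad u=o(V_A)\quad\Longrightarrow\quad|\gamma|+\|u\|_A+\|Du\|_{2A}\le C\|g\|_A.\tag{3}$$

Assume $\|g\|_A\le1$. The operator $\psi\mapsto\varphi_f^{-1}\mathcal T(\varphi_f\psi)$ has no zeroth-order term. Evaluating it at a maximum of $(\pm u-V_A)/\varphi_f$ gives $|\gamma|\le C$. Hence $|\mathcal Tu|\le C_1V_A$.

Let $\psi=u/\varphi_f$. By (2), the functions $\pm\psi-C_1V_A/\varphi_f$ attain their maxima in $\bar B_R$. Therefore $\operatorname{osc}_{B_{2R}}\psi\le\operatorname{osc}_{B_R}\psi+C$. Harnack's inequality gives $\operatorname{osc}_{B_R}\psi\le\vartheta\operatorname{osc}_{B_{2R}}\psi+C$ with $\vartheta<1$. So $|\psi|\le C$ on $B_R$, and then $\|u\|_A\le C$. The rescaled gradient estimate completes the proof of (3).

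Being convex and bounded on balls, $\Lambda$ is Lipschitz on balls. Moreover
$$\mathcal T(\varphi_{f+e}-\varphi_f)=\big(\Lambda(f+e)-\Lambda(f)\big)\varphi_{f+e}-(L_{f+e}-L_f)\varphi_{f+e}.$$
By (3), $\varphi_f$ and $D\varphi_f$ are Lipschitz in $f$ on balls, in every norm $\|\cdot\|_A$. It follows that the difference quotients with increment $te$ satisfy
$$\mathcal T\dot\varphi=\dot\Lambda\varphi_f-2\tau e\cdot D\varphi_f-2(f\cdot e)\varphi_f,\qquad\dot\varphi(0)=0,\tag{4}$$
up to an error $O(t\|e\|^2)$ in every such norm. By (3) they converge, at this rate, to the unique solution of (4), which is linear and bounded in $e$. This gives the first derivative.

The same two steps, applied to (4), give the second derivative. One more application of (3) shows that it is Lipschitz on balls. The loss from $A$ to $2A$ is harmless because $A$ is arbitrary. Finally (3) gives $\varphi_0=1$.

(c) By (4), $\dot\varphi=0$ at $f=0$. So $\varphi=\varphi_{\kappa f}$ satisfies $\|\varphi-1\|_1+\|D\varphi\|_1\le C\kappa^2$. Integrating its equation against $\mu$ gives
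$$\Lambda_\kappa(f)\int\varphi\,d\mu=\int\big(|f|^2\varphi+2\kappa^{-1}\tau f\cdot D\varphi\big)d\mu,\tag{5}$$
which proves (c). ∎

Now let $\Gamma:\mathcal F\to\mathbb R$ be any convex function with $0\le\Gamma(f)\le\|f\|^2$, and set $H(x,p)=\Gamma(\sigma(x)^Tp)$. For $\lambda\in\mathcal F^*$, define the vector $\lambda\sigma(x)$ by $p\cdot\lambda\sigma(x)=\lambda(\sigma(x)^Tp)$. With $\Gamma^*$ the convex conjugate, put
$$S_th(x)=\sup\Big\{h(\xi_t)-\int_0^t\Gamma^*(\lambda_s)ds:\ \dot\xi_s=\lambda_s\sigma(\xi_s),\ \xi_0=x\Big\}.\tag{6}$$
Here $\lambda_s$ and $\Gamma^*(\lambda_s)$ are piecewise continuous.

**Lemma 4.** For bounded continuous $h$, $S_th$ is the unique bounded viscosity solution of $\partial_tu=H(x,Du)$, $u(0,\cdot)=h$. If $h$ is Lipschitz, it is Lipschitz on $[0,T]\times\mathbb R^n$, uniformly in $\Gamma$. If $h_k\to h$ boundedly and locally uniformly, then $S_th_k\to S_th$ locally uniformly.

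*Proof.* The function $\Gamma$ is $4P$-Lipschitz on the ball of radius $P$. So $|H_x|\le C|p|^2$ and $|H_p|\le C|p|$. Also
$$H=\sup_\lambda\big(p\cdot\lambda\sigma(x)-\Gamma^*(\lambda)\big),\qquad\Gamma^*(\lambda)\ge\|\lambda\|^2/4,\qquad\Gamma^*(0)=0.$$
Only controls with $\int\|\lambda_s\|^2\le8\|h\|_\infty$ matter in (6). Their trajectories travel a bounded distance, which proves the last assertion.

For Lipschitz $h$, Gronwall's inequality gives the Lipschitz bound in $x$. The bound in $t$ follows from $0\le S_th-h\le Ct\operatorname{Lip}(h)^2$ and the semigroup property. By dynamic programming, $S_th$ is a viscosity solution.

The standard comparison proof applies when one of the two functions compared is Lipschitz. For continuous $h$, approximate $h$ from above and from below by Lipschitz functions. ∎

Since $v^\varepsilon$ is monotone in $h$, the same approximation reduces all our convergence statements to Lipschitz $h$. For such $h$, exponential martingales give
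$$|v^\varepsilon(t,x,y)-h(x)|\le\varepsilon\log Ee^{\operatorname{Lip}(h)|X_t-x|/\varepsilon}\le C(t+\varepsilon).\tag{7}$$

## 3. Two estimates for $\alpha\ge2$

In this section $\kappa\le1$ and $V=V_1$. We fix a bound $P$, and a closed ball $K$ centred at $0$ that is sufficiently large in terms of $P$.

**Lemma 5.** Let $f:[0,t]\times\mathbb R^n\to\mathcal F$ be $C^{1,2}$, with values uniformly Lipschitz in $y$. Let $g$ be a continuous adapted process. Suppose that $\|f\|,|g|\le P$ and that, for some $1\le\Theta\le\varepsilon^{-1/2}$,
$$\varepsilon^{-1}|g_s-f(s,X_s)(Y_s)|+\|\partial_sf\|+\|D_xf\|+\varepsilon\|D_x^2f\|\le\Theta.$$
Put
$$\mathcal M_t=\exp\Big(\sqrt{2/\varepsilon}\int_0^tg_s\cdot dW_s-\varepsilon^{-1}\int_0^t\Lambda_\kappa(f(s,X_s))ds\Big).$$
Then
$$E[\mathcal M_tV(Y_t)]\le Ce^{C\Theta t}V(y).\tag{8}$$
If $y\in K$ and $t\ge\varepsilon\ell$, then also
$$E[\mathcal M_t;\,Y_t\in K]\ge ce^{-C\Theta t}.\tag{9}$$

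*Proof.* By Itô's formula, the drift of $\mathcal M_sU(s,X_s,Y_s)$ is $\mathcal M_s\mathcal DU$, where
$$\begin{aligned}\mathcal DU={}&\delta^{-1}\big(LU+2\kappa\tau g\cdot D_yU+(\kappa^2|g|^2-\Lambda(\kappa f))U\big)+\partial_sU\\&+(\varepsilon\phi+2\sigma g)\cdot D_xU+\varepsilon\operatorname{tr}(\sigma\sigma^TD_x^2U)+2\kappa^{-1}\textstyle\sum_{i,j}(\sigma\tau^T)_{ij}U_{x_iy_j}.\end{aligned}$$

The function $\varphi=\varphi_{\kappa f(s,x)}(y)$ is $C^{1,2}$ by Lemma 3 and the Schauder estimates. It satisfies $|D_y\varphi|\le C\kappa V$, and each derivative in $s$ or $x$ carries a factor $\kappa$. Using $\kappa^2/\delta=1/\varepsilon$ and (2), we get
$$|\mathcal D\varphi|\le C_0\Theta V,\qquad\delta\,\mathcal DV\le-2V+C1_{B_R}\le-2V+C_1\varphi.\tag{10}$$

Set
$$\theta_s=2C_0\Theta\delta+(4C_1)^{-1}e^{-(t-s)/\delta},\qquad U^\pm=\varphi\pm\theta_sV.$$
Then $\dot\theta\le\theta/\delta$ and $C_1\theta\le1/2$. So (10) yields
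$$\mathcal DU^+\le C_1\delta^{-1}\theta\,U^+,\qquad\mathcal DU^-\ge-C_1\delta^{-1}\theta\,U^-.$$
The stochastic integrals are true martingales, because $\sup_s\mathcal M_s$ and, by (2), $\sup_sV(Y_s)$ have all moments. Since $\int_0^t\theta/\delta\le C(1+\Theta t)$ and $U_t^+\ge cV$, we obtain (8).

Since $\varphi\le CV^{1/2}$, we have $U_t^-\le C1_K$ when $K$ is large. If $t\ge\varepsilon\ell$, then $\theta_0\to0$, so $U_0^-\ge c$ on $K$. This gives (9). ∎

The next proof uses two published results.

* The transition density of the diffusion with generator $L$, at times in $[1,2]$, is bounded above everywhere and bounded away from zero on $K\times K$. This follows from the two-sided Gaussian bounds of [MPZ].
* Given $k$ finite nonatomic measures on an interval and $\vartheta\in[0,1]$, some union of at most $k$ intervals carries the fraction $\vartheta$ of each measure [SW].

**Lemma 6.** Let $\varepsilon\ell\le t\le1$. Let $F_s(y)$ be $n\times d$ matrices, uniformly Lipschitz in $y$ and $C^1$ in $s$ for the supremum norm. Assume $\|F_s\|,\|\dot F_s\|,|p|\le P$. Put
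$$Z=\sqrt{2\varepsilon}\int_0^tF_s(Y_s)dW_s,\qquad I(p)=\int_0^t\Lambda_\kappa(F_s^Tp)ds.$$
Then, for $y\in K$,
$$E\big[e^{(p\cdot Z-I(p))/\varepsilon};\ |Z-DI(p)|\le C\varepsilon\ell,\ Y_t\in K\big]\ge\varepsilon^C.$$

*Proof.* **Step 1: centring.** For $|q-p|\le1$ let
$$\Phi(q)=\log E\big[e^{(q\cdot Z-I(p)-(q-p)\cdot DI(p))/\varepsilon};\,Y_t\in K\big].$$
Lemma 5 with $\Theta=C$, together with the convexity of $I$, gives $\Phi\ge-C$ and $\Phi(p)\le C$. Hence $\Phi(q)+\ell|q-p|^2$ has an interior minimum point $q$.

Let $Q$ be the probability measure with density proportional to $e^{q\cdot Z/\varepsilon}1_K(Y_t)$. The first-order condition gives $|E_QZ-DI(p)|\le2\varepsilon\ell$. Since $\Phi(q)\ge-C$, it suffices to prove
$$Q(|Z-E_QZ|\le C\varepsilon\ell)\ge\varepsilon^C.\tag{11}$$

**Step 2: good paths.** Let $N=\lfloor t/\delta\rfloor\le\varepsilon^{1-\alpha}$ and $s_j=jt/N$. Write $Y_j$ for $Y_{s_j}$, and set
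$$Z_{jk}=\sqrt{2/\varepsilon}\int_{s_j}^{s_k}F_s(Y_s)dW_s,\qquad\mathcal M_{jk}=\exp\Big(q\cdot Z_{jk}-\varepsilon^{-1}\int_{s_j}^{s_k}\Lambda_\kappa(F_s^Tq)ds\Big).$$
Thus $Z=\varepsilon Z_{0N}$. The quadratic variation of $Z_{jk}$ and the deterministic term in $\mathcal M_{jk}$ are both $O(k-j)$. By (9), the density of $Q$ is at most $C\mathcal M_{0N}1_K(Y_N)$.

For $1\le j<k\le N$ and $z\in\mathbb Z^n$ define
$$\Psi_{jkz}(y')=1_K(y')\,E\big[\mathcal M_{jk};\ \lfloor Z_{jk}\rfloor=z,\ Y_k\in K\ \big|\ Y_j=y'\big].$$
By (8), $\Psi_{jkz}\le C$. Let $\nu$ be a large constant and $N_0=\lceil\nu\ell\rceil$. Call $(j,k,z)$ *heavy* if $\int\Psi_{jkz}\,dy'\ge\varepsilon^\nu$. Call a path *good* if:

* (a) any $N_0$ consecutive indices in $\{0,\dots,N-1\}$ include one with $Y_j\in K$;
* (b) $|Z_{jk}|\le C_2(k-j)+nN_0$ for all $j<k$;
* (c) $(j,k,\lfloor Z_{jk}\rfloor)$ is heavy whenever $1\le j<k$ and $Y_j,Y_k\in K$.

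We bound the probability of each failure by the Markov property, using (8) before and after the time interval concerned.

For (a), inequality (10) gives $E[\mathcal M_{j,j+1}V(Y_{j+1})\mid Y_j]\le e^{-2}V(Y_j)+C$. This is at most $e^{-1}V(Y_j)$ when $Y_j\notin K$. So (a) fails with $Q$-probability at most $CNe^{-N_0}$.

For (b), applying (8) with $q\pm e_i$ gives $E_Qe^{\pm e_i\cdot Z_{jk}}\le Ce^{C(k-j)}$. For large $C_2$, (b) therefore fails with probability at most $CN^2e^{-N_0}$.

For (c), suppose $(j,k,z)$ is not heavy. Conditional Cauchy–Schwarz on $[s_{j-1},s_j]$ and the upper density bound give
$$Q(Y_j,Y_k\in K,\ \lfloor Z_{jk}\rfloor=z)\le CE[\mathcal M_{0,j-1}\mathcal M_{j-1,j}\Psi_{jkz}(Y_j)]\le C\varepsilon^{\nu/2}.$$
At most $CN^2(N+N_0)^n$ triples are compatible with (b).

Fix $\nu$ so large that $Q(\text{not good})\le\varepsilon^{2\alpha}$. The exponential moment bound gives $E_Q|Z_{0N}|^2\le CN^2$. Hence conditioning on good paths changes $E_QZ_{0N}$ by $o(1)$.

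**Step 3: cutting.** By Carathéodory's theorem there are good paths $\omega_0,\dots,\omega_n$ and convex weights $\vartheta_i$ with
$$\Big|\sum_i\vartheta_iZ_{0N}(\omega_i)-E_QZ_{0N}\Big|\le1.$$
Let $\gamma_i:[0,N]\to\mathbb R^n$ interpolate $j\mapsto Z_{0j}(\omega_i)$ linearly.

Apply [SW] to the positive and negative parts of the components of $\dot\gamma_0-\dot\gamma_1$. It shows that any convex combination of the two total increments can be obtained by switching between $\dot\gamma_0$ and $\dot\gamma_1$ at most $4n$ times. Repeat this with the resulting path and $\gamma_2$, and so on. We obtain a partition of $[0,N]$ into at most $4n^2+1$ intervals, each assigned to one of the paths, whose increments sum to $\sum_i\vartheta_iZ_{0N}(\omega_i)$.

Discard the intervals of length at most $4N_0$. In each remaining interval, use (a) to choose integers $j<k$ at which the assigned path is in $K$, at distances between $1$ and $N_0+2$ from the left and right endpoints respectively. By (b) and (c), this produces boundedly many heavy triples $(j_i,k_i,z_i)$ with
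$$\Big|\sum_iz_i-E_QZ_{0N}\Big|\le C\ell.$$
The intervals $[j_i,k_i]$ are disjoint. The complementary gaps in $[0,N]$ have lengths between $1$ and $C\ell$. All these objects are deterministic.

**Step 4: gluing.** Let $[k,j]$ be a gap. Let $\Psi$ be the function attached to the next triple, or $1_K$ for the last gap. On $\{Y_k\in K\}$, the lower density bound gives
$$E[\Psi(Y_j)\mid Y_k]\ge c^{j-k}\varepsilon^\nu\ge\varepsilon^C.$$
By the exponential martingale inequality, the event $|Z_{kj}|>C_3\ell$ has conditional probability at most $C\varepsilon^{cC_3^2}$. Fix $C_3$ large. Since $\Psi\le C$, and $\log\mathcal M_{kj}\ge-C\ell$ off that event,
$$E[\mathcal M_{kj}\Psi(Y_j);\ |Z_{kj}|\le C_3\ell\mid Y_k]\ge\varepsilon^{C}\quad\text{on }\{Y_k\in K\}.$$
Multiplying these boundedly many estimates, by the Markov property, gives
$$E[\mathcal M_{0N};\ |Z_{0N}-E_QZ_{0N}|\le C\ell,\ Y_N\in K]\ge\varepsilon^C.$$
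As $E\mathcal M_{0N}\le C$, this proves (11). ∎

## 4. Proof of Theorem 1

Lemma 3(c), Lemma 4 and comparison give $|u_\kappa-u_0|\le C\kappa$. It remains to estimate $v^\varepsilon-u_\kappa$ for Lipschitz $h$. Part 1 then follows by approximation.

**Step 1: smoothing.** Put
$$\eta=(\varepsilon\ell)^{2/(3+\beta)},\qquad M=\eta^{(\beta-1)/2}\ge1,\qquad r=\eta^{1+\beta}=M\varepsilon\ell.$$
Mollify $\sigma$ in $x$ at scale $\eta$ with an even kernel. By (1), the result $\tilde\sigma$ satisfies
$$|\tilde\sigma-\sigma|\le Cr,\qquad|\tilde\sigma|+|D_x\tilde\sigma|\le C,\qquad|D_x^2\tilde\sigma|\le CM^2.$$
Let $\tilde H=\Lambda_\kappa(\tilde\sigma^Tp)$, and let $\tilde S$ be its semigroup (6). By comparison, $|\tilde S_th-u_\kappa(t,\cdot)|\le Cr$. The process $X$ keeps its original coefficients.

Let $P_0\ge1$ bound the Lipschitz constants of $\tilde S_th$ for $t\le T$. Put $\Delta=c_1/M$, where $c_1$ is a small constant. Until Step 5, fix $x$ and $t\in[\varepsilon\ell,\Delta]$.

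**Step 2: characteristics.** By Lemma 3, the first two derivatives of $\Lambda_\kappa$ are bounded on bounded sets, uniformly in $\kappa\le1$. For bounded $p$, the first and second derivatives of $\tilde H$ are therefore bounded, except that $|\tilde H_{xx}|\le CM^2$. For $|p|\le P_0$ consider
$$\dot\xi_s=\tilde H_p(\xi_s,p_s),\qquad\dot p_s=-\tilde H_x(\xi_s,p_s),\qquad\xi_0=x,\quad p_t=p.$$
For small $c_1$, its integral form is a contraction on $\{\sup|p_s|\le P_0+1\}$ in the norm $M\sup|\xi_s|+\sup|p_s|$. So there is a solution depending continuously on $p$. We write $\xi_t(p)$ for its endpoint.

Define
$$f_s=\tilde\sigma(\xi_s)^Tp_s,\qquad\lambda_s=D\Lambda_\kappa(f_s),\qquad\Xi_s(x')=\lambda_s\tilde\sigma(x').$$
Let the matrix $J_s$ solve $\dot J_s=-D\Xi_s(\xi_s)^TJ_s$ with $J_t=\mathrm{Id}$. Then $\dot\xi_s=\Xi_s(\xi_s)$ and $p_s=J_sp$.

The matrices $F_s=J_s^T\tilde\sigma(\xi_s)$ satisfy the hypotheses of Lemma 6 with $P$ independent of $\varepsilon$. With $Z$ and $I$ as in that lemma, and $F$ held fixed when $I$ is differentiated,
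$$F_s^Tp=f_s,\qquad DI(p)=\int_0^tJ_s^T\dot\xi_s\,ds,\qquad\mathcal A(p):=p\cdot DI(p)-I(p)=\int_0^t\Lambda_\kappa^*(\lambda_s)ds.$$

**Step 3: linearization.** Let $\mathcal R=X_t-\xi_t-(Z-DI(p))$. We claim that, for $|q|\le P_0$,
$$E\big[e^{(p\cdot Z-I(p)+q\cdot\mathcal R)/\varepsilon}V(Y_t)\big]\le\varepsilon^{-C}V(y).\tag{12}$$

Put $q_s=J_sq$, $k_s=(t-s)/\Delta\in[0,1]$, and $\rho(z)=\sqrt{M^{-2}+|z|^2}-M^{-1}$. Then
$$|D\rho|\le\min(1,M|z|),\quad|D^2\rho|\le CM,\quad|D^3\rho|\le CM^2,\quad M\rho\ge c\min(M|z|,M^2|z|^2).$$
With $z=x'-\xi_s$, define
$$\psi(s,x')=q_s\cdot z+k_s\rho(z)+\int_0^s\big(q_{s'}\cdot\dot\xi_{s'}-\Lambda_\kappa(f_{s'})\big)ds',$$
$$f(s,x')=\tilde\sigma(x')^TD\psi(s,x')+F_s^T(p-q).$$
We have $f-f_s=(\tilde\sigma(x')-\tilde\sigma(\xi_s))^Tq_s+k_s\tilde\sigma(x')^TD\rho$. Taylor expansion of $\Lambda_\kappa$ at $f_s$ gives
$$\begin{aligned}\partial_s\psi+\Lambda_\kappa(f)\le{}&-\rho/\Delta+q_s\cdot\big(\Xi_s(x')-\Xi_s(\xi_s)-D\Xi_s(\xi_s)z\big)\\&+k_sD\rho\cdot\big(\Xi_s(x')-\Xi_s(\xi_s)\big)+C\|f-f_s\|^2.\end{aligned}$$
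Each of the last three terms is at most $CM\rho$. So, for small $c_1$,
$$\partial_s\psi+\Lambda_\kappa(f)\le0.\tag{13}$$

Now $\psi(0,x)=0$, and
$$\psi(t,X_t)+(p-q)\cdot Z=p\cdot Z-I(p)+q\cdot\mathcal R.$$
Apply Itô's formula to the left side. Its drift is $\partial_s\psi+O(\varepsilon M)$, and its martingale part is $\sqrt{2\varepsilon}\int g\cdot dW$, where
$$g_s=\sigma(X_s,Y_s)^TD\psi(s,X_s)+F_s(Y_s)^T(p-q).$$
By (13), the exponential in (12) is at most $C\mathcal M_t$. Lemma 5 applies with $\Theta=C(r/\varepsilon+M)\le CM\ell$, which is $o(\varepsilon^{-1/2})$. Since $\Theta t\le C\ell$, (12) follows.

**Step 4: one time step.** Let $u$ be $P_0$-Lipschitz with $|u|\le\|h\|_\infty$. Let $\Pi$ be the projection onto $\bar B_{P_0}$. For each $z\in\mathbb R^n$, Brouwer's theorem gives a fixed point of $p\mapsto\Pi(p+z-\xi_t(p))$. It satisfies $p\cdot(z-\xi_t(p))=P_0|z-\xi_t(p)|$, and so
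$$u(z)\le u(\xi_t(p))+p\cdot(z-\xi_t(p)).\tag{14}$$

For $q=p$, inequality (13) reads $\partial_s\psi+\tilde H(x',D\psi)\le0$. Integrating it along a controlled path from $x$ to $z$ shows that the path costs at least $\mathcal A(p)+p\cdot(z-\xi_t(p))$. The characteristic itself is a controlled path of cost $\mathcal A(p)$. With (14), this proves
$$\tilde S_tu(x)=\max_{|p|\le P_0}\big(u(\xi_t(p))-\mathcal A(p)\big).\tag{15}$$

*Upper bound.* For $q=p$, the exponent in (12) is $(\mathcal A(p)+p\cdot(X_t-\xi_t))/\varepsilon$. By (14) and (15), for every $z$,
$$E[e^{u(X_t)/\varepsilon}V(Y_t);\ |X_t-z|\le\varepsilon]\le\varepsilon^{-C}e^{\tilde S_tu(x)/\varepsilon}V(y).$$
Cover $B_{R_0}(x)$ by $C\varepsilon^{-n}$ such balls. By Cauchy–Schwarz, (2), and the exponential martingale inequality,
$$E[V(Y_t);\ |X_t-x|\ge R_0]\le CV(y)e^{-cR_0^2/\varepsilon}.$$
Taking $R_0$ large in terms of $\|h\|_\infty$, we obtain for all $y$
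$$E[e^{u(X_t)/\varepsilon}V(Y_t)]\le\varepsilon^{-C}e^{\tilde S_tu(x)/\varepsilon}V(y).\tag{16}$$

*Lower bound.* Let $y\in K$ and let $p$ be a maximizer in (15). Consider the measure with density $e^{(p\cdot Z-I(p))/\varepsilon}$. The event in Lemma 6 has mass at least $\varepsilon^C$. By (12) with $q=\pm e_i$, the event $|\mathcal R|>C'\varepsilon\ell$ has at most half that mass if $C'$ is large.

On the remaining event, $|X_t-\xi_t|\le C\varepsilon\ell$ and $p\cdot Z-I(p)\le\mathcal A(p)+C\varepsilon\ell$. Hence
$$E[e^{u(X_t)/\varepsilon};\ Y_t\in K]\ge\varepsilon^Ce^{\tilde S_tu(x)/\varepsilon}\qquad(y\in K).\tag{17}$$

**Step 5: iteration.** Take $K$ large enough to contain the given compact set. For $t\le\varepsilon\ell$, use (7). For $\varepsilon\ell<t\le T$, divide $[0,t]$ into $\lceil t/\Delta\rceil\le CM$ equal intervals. Their length lies in $[\varepsilon\ell,\Delta]$. Iterating (16) and (17) by the Markov and semigroup properties gives
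$$|v^\varepsilon(t,x,y)-\tilde S_th(x)|\le CM\varepsilon\ell=Cr\qquad(y\in K).$$
Since $r=(\varepsilon\ell)^{(2+2\beta)/(3+\beta)}$, the theorem is proved. ∎

## 5. Proof of Theorem 2

### Barriers

Let $\|f\|\le P$ and $\chi=a_0|y|^2$. By (E), we can choose $a_0$ small, independently of $P$, and then $R$ large, so that for $|y|\ge R\kappa$
$$G_{\kappa f}[\chi]<0,\qquad G_{\kappa f}[\chi/2]<0,\qquad G_{\kappa f}[-\chi]\ge P^2\kappa^2\ge\Lambda(\kappa f).$$
Let $\varphi=\varphi_{\kappa f}$. By Lemma 3, $|\log\varphi|\le C\kappa^2$ on $B_{R\kappa}$, and $\varphi=o(e^{\chi/2})$. The maximum principle then gives
$$\log\varphi\le C\kappa^2+\chi/2\quad\text{on }\mathbb R^m.\tag{18}$$

Put $\varphi^\pm=\varphi\pm e^{\chi-C_1\kappa^2}$. Outside $B_{R\kappa}$ we have $(L_{\kappa f}-\Lambda(\kappa f))e^\chi<0$. Inside, for large $C_1$, both $e^{\chi-C_1\kappa^2}$ and its image under this operator are at most $\frac12e^{-\kappa^2}\varphi$ in absolute value. By (18), $\{\varphi^->0\}\subset B_{R'\kappa}$ for some $R'$.

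Define
$$w^+=\log\varphi^+,\qquad w^-=\max(\log\varphi^-,\,-\chi-C_2\kappa^2),$$
where $\log\varphi^-=-\infty$ if $\varphi^-\le0$. Choose $C_2$ so that the second branch is inactive on $B_{R\kappa}$. Then
$$|w^\pm\mp\chi|\le C\kappa^2,\qquad G_{\kappa f}[w^+]\le\Lambda(\kappa f)+e^{-\kappa^2},\qquad G_{\kappa f}[w^-]\ge\Lambda(\kappa f)-e^{-\kappa^2}.\tag{19}$$
The last inequality holds for each active branch. It holds for $\log\varphi^-$ throughout $\{\varphi^->0\}$.

We also use the convexity inequality (compare [BCG])
$$G_f[\theta w]\le\theta G_{f'}[w]+\frac{\|f-\theta f'\|^2}{1-\theta}\qquad(0<\theta<1).\tag{20}$$
It replaces a global gradient bound for the corrector.

### The estimate of $v^\varepsilon-u_\kappa$

The function $e^{v^\varepsilon/\varepsilon}$ is a viscosity solution of the Kolmogorov equation. So if $\psi(t,x)+\varepsilon w(y)$ touches $v^\varepsilon$ from above at a positive time, then
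$$\partial_t\psi\le\kappa^{-2}G_{\kappa\sigma(x)^TD\psi}[w]+\varepsilon\big(\phi\cdot D\psi+\operatorname{tr}(\sigma\sigma^TD^2\psi)\big).\tag{21}$$
The reverse inequality holds for touching from below.

Let $\eta=\delta^{1/3}$, $\theta=1-\eta$ and $\gamma>0$. For $t,s\in[0,T]$ set
$$\Phi=v^\varepsilon(t,x,y)-u_\kappa(s,z)-\frac{|x-z|^2+|t-s|^2}{2\eta}-\gamma t-\varepsilon\theta\chi(y).$$
Choose $(\bar t,\bar x,\bar s,\bar z,\bar y)$ at which $\Phi\ge\sup\Phi-\delta$. Since $u_\kappa$ is uniformly Lipschitz, $|\bar x-\bar z|+|\bar t-\bar s|\le C\eta$. Put $\bar p=(\bar x-\bar z)/\eta$, and take the barrier $w^+$ for $\bar f=\sigma(\bar x)^T\bar p$.

In $\Phi$, replace $\chi$ by $w^+$ and subtract $\eta^{-1}|(t,x,s,z)-(\bar t,\bar x,\bar s,\bar z)|^2$. The new function attains its maximum. By (19), the replacement changes $\Phi$ by $O(\varepsilon\kappa^2)=O(\delta)$. So at the maximum point $\Phi\ge\sup\Phi-C\delta$, and $(t,x,s,z)$ is within $C\eta^2$ of $(\bar t,\bar x,\bar s,\bar z)$. In particular, both test functions have spatial gradient $\bar p+O(\eta)$.

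Suppose $t,s>0$. As usual, the viscosity inequalities remain valid at time $T$. Since $\varepsilon/\eta+e^{-\kappa^2}\le C\eta$, (19)–(21) give
$$\gamma+(t-s)/\eta\le H_\kappa(\bar x,\bar p)+C\eta.$$
The equation for $u_\kappa$ gives $(t-s)/\eta\ge H_\kappa(\bar x,\bar p)-C\eta$. These are incompatible if $\gamma$ is a large multiple of $\eta$. For that $\gamma$ we must have $t=0$ or $s=0$. Then $t,s\le C\eta$, and (7) gives $\sup\Phi\le C\eta$. This is the upper bound.

For the lower bound, reverse the signs of $v^\varepsilon$ and $u_\kappa$ in $\Phi$, and use $-\varepsilon\chi/\theta$ as its last term. Take $\bar p=(\bar z-\bar x)/\eta$, replace $-\chi$ by $w^-$, and localize as before. An active branch of $w^-$ gives a test function touching $v^\varepsilon$ from below. For $\|f-\bar f\|\le C\eta$, (19) and (20) give
$$\kappa^{-2}G_{\kappa f}[w^-/\theta]\ge H_\kappa(\bar x,\bar p)-C\eta.$$
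The same contradiction follows. This proves the first estimate of part 1.

### The estimate of $H_\kappa-c_\kappa$

Let $f=\sigma(x)^Tp$ and $\mathcal H(y,q)=|f+\tau^Tq|^2+\kappa^{-1}b\cdot q$. Then
$$\kappa^{-2}G_{\kappa f}[\kappa U]=\kappa^{-1}\operatorname{tr}(aD^2U)+\mathcal H(y,DU).\tag{22}$$
Let $U_*$ denote the mollification of $U$ at scale $\kappa^{-1/2}$. We claim that, for $\gamma$ bounded above,
$$\mathcal H(y,DU)\le\gamma\ \text{ a.e. in }B_{R'\kappa+1}\quad\Longrightarrow\quad H_\kappa(x,p)\le\gamma+C\kappa^{-1/2}.\tag{23}$$

Indeed, $b/\kappa$ is bounded on this ball, so $|DU|\le C$ there by coercivity. Thus $|D^2U_*|\le C\kappa^{1/2}$. By Jensen's inequality and (A), expression (22) for $U_*$ is at most $\gamma+C\kappa^{-1/2}$ on $B_{R'\kappa}$. Evaluating at a maximum of $\log\varphi^--\kappa U_*$ and using (19) proves (23). In particular $H_\kappa\le c_\kappa+C\kappa^{-1/2}$.

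Conversely, take $U=\kappa^{-1}\log\varphi$, for which (22) equals $H_\kappa$. By Lemma 3, $|DU|\le C$ on $B_{R''\kappa+1}$ for any fixed $R''$. Mollify (22), integrating the second-order term by parts once. This gives $\mathcal H(y,DU_*)\le H_\kappa+C\kappa^{-1/2}$ on $B_{R''\kappa}$.

Consider $\max(U_*,\kappa^{-1}\chi-C_3\kappa)$. For large $C_3$ it equals $U_*$ on $B_{R\kappa}$. By (18), it equals the second function outside $B_{R''\kappa}$ if $R''$ is large. The second function satisfies $\mathcal H\le0$ outside $B_{R\kappa}$. Hence $c_\kappa\le H_\kappa+C\kappa^{-1/2}$, and part 1 is proved.

### Part 2

The $H_\kappa$ are locally bounded and locally Lipschitz, uniformly in $\kappa$. Any subsequential limit $H$ is covered by Lemma 4, with $\Gamma=\limsup\Lambda_\kappa$ along the subsequence. By part 1, stability and uniqueness, $v^\varepsilon$ converges along that subsequence to the solution $u$ for $H$. This proves sufficiency.

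For $h\in C_c^\infty$, comparison and finite propagation speed give $\partial_tu(0,x)=H(x,Dh(x))$. So different subsequential limits $H$ give different solutions for some $h$. This proves necessity.

### Part 3

Denote the two constants in the formula by $c^0$ and $c^\infty$. Take almost optimal functions $U_\kappa$ for $c_\kappa$, with $U_\kappa(0)=0$. By coercivity, $|DU_\kappa|\le C(1+|y|/\kappa)$. So $U_\kappa(y)$ and $U_\kappa(\kappa z)/\kappa$ have locally uniform subsequential limits. Convex inequalities for gradients pass to weak limits. Hence $\liminf c_\kappa\ge\max(c^0,c^\infty)$.

Now let $\gamma>\max(c^0,c^\infty)$. Take functions $U^0,U^\infty$ that satisfy the respective inequalities at level $\gamma$ and vanish at $0$. By coercivity, $|DU^0|\le C$ and $|DU^\infty(z)|\le C(1+|z|)$.

For small $\rho>0$, let $\zeta$ equal $1$ for $|y|\le\rho^2\kappa$, equal $0$ for $|y|\ge\rho\kappa$, and be affine in $\log|y|$ in between. Put
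$$U(y)=\zeta U^0(y)+(1-\zeta)\,\kappa U^\infty(y/\kappa).$$
In the transition region both functions are $O(|y|)$, so the term of $DU$ containing $D\zeta$ is $O(1/|\log\rho|)$. On the support of $\zeta$ we have $|b|/\kappa\le C\rho+o(1)$. By convexity and the convergence of the rescaled coefficients,
$$\mathcal H(y,DU)\le\gamma+C\rho+C/|\log\rho|+o(1)\quad\text{a.e. in }B_{R'\kappa+1}.$$
Apply (23), and let $\kappa\to\infty$ and then $\rho\to0$. This gives $\limsup c_\kappa\le\gamma$.

### Part 4 and an explicit formula

For $m=1$ we may choose $U'(y)$ to minimize pointwise. Take $n=1$, $b=-y$, $\tau=(1,0)$ and $\sigma=\varsigma(x,y)\big(\varrho,\sqrt{1-\varrho^2}\big)$, with $\varsigma>0$ and correlation $\varrho$. Then
$$c_\kappa(x,p)=\sup_y\Big[p^2\varsigma^2-\Big(\varrho p\varsigma-\frac y{2\kappa}\Big)^2\Big].$$
If the limits $\varsigma(x,\pm\infty)$ exist, it follows that
$$H_\infty(x,p)=p^2\max\Big\{(1-\varrho^2)\sup_y\varsigma(x,y)^2,\ \varsigma(x,\pm\infty)^2\Big\}\qquad\text{for }\pm\varrho p\ge0.$$

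The model in part 4 is the case $\varrho=1$, $\varsigma=\sigma_*$. We have $\sigma_*(\kappa z)-\sigma_*(\kappa)\to0$ locally uniformly in $z\ne0$. Therefore
$$c_\kappa(p)=\sup_z\big(p\sigma_*(\kappa z)z-z^2/4\big)=p^2\sigma_*(\kappa)^2+o(1).$$
Its limit points fill $[p^2,9p^2]$. By part 2, convergence fails. ∎

## 6. Sharpness of Theorem 1

In all the examples $\phi=0$, $t=1$ and $(x,y)=(0,0)$. Note that $\Lambda_\kappa(f)=|f|^2$ for constant $f$, by Lemma 3(a) and (8).

**The logarithm.** This example is standard; see [QSTY, LTY]. Take $X=\sqrt{2\varepsilon}\,W^1$ and $h=-\min(|x|,1)$. Then $u_\kappa=0$, while $v^\varepsilon=-\frac12\varepsilon\ell+O(\varepsilon)$.

**The exponent for $\beta<1$.** Let $n=d=2$ and
$$\omega(z)=\frac{|z|^{1+\beta}}{1+|z|^{1+\beta}},\qquad\sigma=\operatorname{diag}\big(\sqrt{2-\omega(x_2)},\,1\big),\qquad h=\min(x_1^+,4).$$
Condition (1) holds. The path $s\mapsto(4s,0)$ costs $2$, so $u_\kappa\ge2$. On the other hand, conditioning on $W^2$ gives
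$$e^{v^\varepsilon/\varepsilon}\le1+e^{2/\varepsilon}E\exp\Big(-\varepsilon^{-1}\int_0^1\omega(\sqrt{2\varepsilon}\,W^2_s)ds\Big).$$
Split time into intervals of length $\theta=\varepsilon^{(1-\beta)/(3+\beta)}$. Whatever the past, with probability at least $c$ we have $|W^2|\ge\sqrt\theta$ on the second half of an interval. That interval then contributes at least $c\varepsilon^{-1}\theta(\varepsilon\theta)^{(1+\beta)/2}=c$ to $\varepsilon^{-1}\int\omega$. So the expectation is at most $e^{-c/\theta}$, and
$$u_\kappa-v^\varepsilon\ge c\varepsilon/\theta=c\,\varepsilon^{(2+2\beta)/(3+\beta)}.$$

**The term $\kappa$.** Take $n=m=d=1$, $b=-y$, $\tau=1$ and $\sigma=2+\tanh y$. By Lemma 3, $\varphi_{\kappa\sigma}=1+\kappa^2\psi+o(\kappa^2)$, where $\psi''-y\psi'=\Lambda_0(\sigma)-\sigma^2$. Since $\sigma^2$ is increasing,
$$\psi'(y)=e^{y^2/2}\int_y^\infty\big(\sigma(z)^2-\Lambda_0(\sigma)\big)e^{-z^2/2}dz>0.$$
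By (5), $\Lambda_\kappa(\sigma)-\Lambda_0(\sigma)\sim2\kappa\int\sigma\psi'd\mu$, and the integral is positive. Let $h(x)=x$, truncated at a large level. Finite propagation speed gives $u_\kappa(1,0)=\Lambda_\kappa(\sigma)$. Hence $u_\kappa-u_0\ge c\kappa$.

**The drift condition.** Take $\alpha=2$, $n=m=d=1$, $\tau=1$ and $\sigma=\sigma_*$. Let $b$ be any bounded Lipschitz drift, for example $-B\tanh y$. Put $\Sigma(y)=\int_0^y\sigma_*$ and $\zeta=\sqrt{2\varepsilon}\,W_1$. Itô's formula gives
$$X_1=\varepsilon\Sigma(Y_1)+O(1),\qquad\varepsilon Y_1=\zeta+O(1),$$
with deterministic error bounds. Also $\varepsilon\Sigma(z/\varepsilon)-\sigma_*(1/\varepsilon)z\to0$ locally uniformly in $z$. So there is $C_0$ such that, for each $R$ and all sufficiently small $\varepsilon$,
$$|X_1-\sigma_*(1/\varepsilon)\zeta|\le C_0\quad\text{on }\{|\zeta|\le R\}.$$
Take $h=p\min(x^+,18p)$ with $p>0$, and choose $R$ large. Laplace's method for the Gaussian variable $\zeta$ yields
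$$|v^\varepsilon-p^2\sigma_*(1/\varepsilon)^2|\le C_0p+o(1).$$
For $p>C_0/4$, the family $v^\varepsilon$ has no limit.
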